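\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Generated Jacobian equations in polylogarithmically many steps]{Solving generated Jacobian equations in polylogarithmically many Newton steps}
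\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider semi-discrete generated Jacobian equations whose target is supported on $N$ points at mutual distance at least $h$. We assume the strong Ma--Trudinger--Wang condition, a convexity condition on the source, and that the target does not concentrate at one fixed scale. We show that a damped Newton algorithm then reaches accuracy $\eps$ in $O(\log^3(N/\eps h))$ steps, with no initial guess and no genericity assumption. As an application, the near-field parallel reflector problem is solved in expected time $N\log^{O(1)}(N/\eps h)$.
\end{abstract}

\section{Introduction}
Generated Jacobian equations were introduced by Trudinger \cite{Tr} to treat in one framework optimal transport and the near-field problems of non-imaging optics \cite{KO,GK}. In the semi-discrete setting one is given a generating function $G$, a probability density $\mu$ on $X\subset\R^d$ and a probability measure $\nu=\sum_{i=1}^N\nu_i\delta_{y_i}$. One looks for $\psi\in\R^N$ such that
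\begin{equation}\label{GJE}\tag{GJE}
H_i(\psi):=\mu(\Lag_i(\psi))=\nu_i\qquad(1\le i\le N),
\end{equation}
where
\[
\Lag_i(\psi)=\{x\in X\mid \forall j,\ G(x,y_i,\psi_i)\ge G(x,y_j,\psi_j)\}.
\]
In optics $N$ is the number of pixels of the target image, and the practical question is how the cost of solving \eqref{GJE} grows with $N$.

\subsection*{Semi-discrete optimal transport.}
When $G(x,y,v)=-c(x,y)-v$, equation \eqref{GJE} is an optimal transport problem. Coordinate-wise methods \cite{OP,CKO} come with iteration bounds of order $N^3/\eps$ or worse. Newton's method is much faster in practice, and its global convergence was proved by Mirebeau \cite{Mi} for a Dirichlet problem and by Kitagawa, M\'erigot and Thibert \cite{KMT} for costs satisfying the Ma--Trudinger--Wang condition. In the introduction of \cite{KMT} it is pointed out that the guaranteed damping parameter degrades as $N\to\infty$, and the problem of controlling it for large $N$ is raised.

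\subsection*{Generated Jacobian equation.}
For a general $G$, the map $H$ is not a gradient, its Jacobian is not symmetric, and the kernel of the Jacobian is not known. Abedin and Guti\'errez \cite{AG} extended the coordinate-wise method to this setting. Gallou\"et, M\'erigot and Thibert \cite{GMT} proved that a damped Newton algorithm converges linearly. Their rate comes from a compactness argument and gives no information on the dependence on $N$. For the continuous equation, Zhang and Zhang \cite{ZZ} recently proved local convergence of a Poisson iteration near a smooth solution.

\medskip
In this article we prove that \eqref{GJE} can be solved with $\|H(\psi)-\nu\|_1\le\eps$ in
\[
O(\ell^3)\ \text{Newton steps},\qquad \ell=\log\frac{N}{\eps h},\quad h=\min\big(1,\min_{i\ne j}|y_i-y_j|\big)
\]
(Theorem~\ref{th:main}). For the near-field parallel reflector studied in \cite{AG,GMT}, the total running time is $N\ell^{O(1)}$ (Theorem~\ref{th:reflector}), which is optimal up to logarithmic factors. To our knowledge, no polylogarithmic iteration bound and no nearly linear time algorithm had been published for near-field problems.

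We ask more of the data than \cite{GMT} does: $G$ satisfies the strong Ma--Trudinger--Wang condition, $X$ is $G$-convex, and the density is $\mathcal C^2$ and positive. The target has to satisfy Loeper's non-concentration condition, but only at one fixed scale. Below that scale the points and the masses are arbitrary, so all fine enough discretizations of a bounded density are covered. Our algorithm also differs from that of \cite{GMT}. Its damping parameters are prescribed, its steps contain a second-order correction, and it temporarily removes the points whose cells become too small. We make no claim about the backtracking algorithm, and we do not try to optimize constants.

The proof rests on two estimates that are uniform in $N$. The first is a Harnack inequality for the kernel of the Jacobian (Proposition~\ref{prop:linear}). It is a discrete relative of \cite{CG}; see \cite{Ra} for the use of a Harnack inequality with $\mathcal C^{1,1}$ solutions. The second says that a Newton step asking for relative mass changes $\gamma_i$ misses its goal by $O(\sum_i\gamma_i^2H_i)$ in $\ell^1$ (Corollary~\ref{cor:step}). For the quadratic cost and a uniform density, the masses $H_i$ are log-concave by the Brunn--Minkowski inequality \cite{BCMO,Mi}. Here the cells are curved and the density is not log-concave. We use instead the transport proof of the isoperimetric inequality (see \cite{FMP}) in each cell, with a weight that is concave up to an error vanishing on the cell.

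Section~\ref{sec:GJE} contains the assumptions and their geometric consequences. In Section~\ref{sec:num} we prove the two estimates and analyze the algorithm. Section~\ref{sec:app} treats the reflector.

\section{Semi-discrete generated Jacobian equation}\label{sec:GJE}
Let $d\ge2$. Let $X,\cY\subset\R^d$ be compact, $X$ having nonempty interior, and let $I$ be a compact interval. Let $\mu=\rho\dd x$ be a probability measure on $X$, with $\rho$ positive and $\mathcal C^2$ near $X$. The target is supported on a finite set $Y=\{y_1,\dots,y_N\}\subset\cY$.

\smallskip
\noindent\textbf{Notations.} Products and quotients of vectors of $\R^N$ are taken coordinatewise, and $\|f\|_w^2=\sum_iw_if_i^2$ for a weight $w$. The $(d-1)$-dimensional measure of a set $F$ is $|F|$. The constants $c,C>0$ depend only on the \emph{data}, that is on $X,\cY,I,\rho$ and on the objects of Definition~\ref{def:G}. We use two scales $r,r_0\in(0,1)$. The radius $r$ will be taken small in terms of the data, while $r_0$ is given by the target. The constants $c,C$ never depend on $r$ or $r_0$, whereas $c_*,C_*$ may. No constant depends otherwise on $Y$, $\nu$, $\psi$ or $\eps$.

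\subsection{Generating function}
Let $G$ be smooth on an open set $\Gamma\supset X\times\cY\times I$. We write $a=-\partial_vG$, and we denote by $Z(x,y,\cdot)$ the inverse of $G(x,y,\cdot)$. For $\psi\in I^Y$ we set
\[
u_\psi(x)=\max_iG(x,y_i,\psi_i),\qquad u_\psi^*(y)=\max_{x\in X}Z(x,y,u_\psi(x)).
\]

\begin{definition}[Standing assumptions]\label{def:G}
We assume the following.
\begin{itemize}
\item[(Mono)] The sets $\{v\mid(x,y,v)\in\Gamma\}$ are intervals, $a>0$, and the value $Z(x,y',G(x,y,v))$ is defined for all $x\in X$, $y,y'\in\cY$, $v\in I$.
\item[(Twist)] The map $(x,y,v)\mapsto(x,G,\nabla_xG)$ is a diffeomorphism from $\Gamma$ onto an open set $\mathcal U$ whose fibres $\{q\mid(x,z,q)\in\mathcal U\}$ are convex.
\item[(MTW)] The matrix $D^2_xG$, written as a function $\mathcal A(x,z,q)$ on $\mathcal U$, satisfies $D_q^2[\mathcal A(\xi,\xi)](\theta,\theta)>0$ for all nonzero $\xi\perp\theta$.
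\item[(Conv)] For $(y,v)\in\cY\times I$, the \emph{chart} $x\mapsto P(x,y,v)=\nabla_yG/a$ is injective on $X$, with invertible differential and convex image $X_{y,v}$. If $x\in\partial X$ and $n$ is an outer unit normal to $X_{y,v}$ at $P(x,y,v)$, then for all $x'\in X$, $v'\in I$,
\[
n\cdot\big(P(x',y,v')-P(x,y,v)-(v'-v)\partial_vP(x,y,v)\big)\le C(v'-v)^2.
\]
\item[(Range)] There are $z_0\in\R$ and $\sigma_0>0$ with the following properties. On $X\times\cY$, $G(x,y,\max I)<z_0<G(x,y,\min I)$. For every finite $Y\subset\cY$ and $\psi\in I^Y$ with $|\int u_\psi\dd\mu-z_0|\le\sigma_0$, the values of $u_\psi^*$ on $\cY$ lie in $I$, at distance at least $\sigma_0$ from its endpoints.
\end{itemize}
\end{definition}

\begin{remark}
(MTW) is the condition of \cite{MTW,Tr}. The inequality in (Conv) holds, by Taylor's formula, whenever the sets $X_{y,v}$ are uniformly convex. (Range) says that potentials of mean height close to $z_0$ stay where the other assumptions hold. By (Conv), $X$ is a connected Lipschitz domain and the charts are uniformly bi-Lipschitz.
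\end{remark}

For $y,y'\in\cY$, $v\in I$ and $p=P(x,y,v)$, put $M(p,v)=Z(x,y',G(x,y,v))$. By compactness, $M$ is defined and smooth for $p$ in a neighbourhood of fixed width of $X_{y,v}$. Write $\delta=|y'-y|$, let $a,q$ be the values of $a,\nabla_xG$ at $(x,y,v)$, and let $a',q'$ be their values at $(x,y',M)$. Then $|M-v|\le C\delta$, and $c\delta\le|q'-q|\le C\delta$ by (Twist). Differentiating $G(x,y',M)=G(x,y,v)$ gives
\begin{equation}\label{eq:M}
a'\nabla_xM=q'-q,\qquad \partial_vM+\nabla_pM\cdot\partial_vP=a/a'.
\end{equation}
Since $\nabla_{y'}M=p$ at $y'=y$, the function $M-v-p\cdot(y'-y)$ is $O(\delta^2)$ in $\mathcal C^2$ norm in $(p,v)$.

The next lemma is a form of Loeper's maximum principle \cite{Lo}. The computation follows \cite{KM}.

\begin{lemma}\label{lem:convex}
There is a constant $K_0$ such that $D_p^2(e^{K_0M})\ge c\delta^2\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
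Let $x(\tau)$ be a curve with $P(x(\tau),y,v)=p+\tau\xi$, where $\xi\perp\nabla_pM$. With $\theta=q'-q$, this means $\theta\cdot\dot x=0$ at $\tau=0$. Differentiating twice the identity defining $M$ gives
\[
a'D_p^2M(\xi,\xi)=\big(\mathcal A(q')-\mathcal A(q)\big)(\dot x,\dot x)+\theta\cdot\ddot x .
\]
Move $(y,v)$ so that $G(x(0),y,v)$ is fixed and $q$ moves with velocity $\theta$. The corresponding variation of $G(\cdot,y,v)$ is $\varphi=a(P\cdot\dot y-\dot v)$. At $x(0)$ it satisfies $\varphi=0$, $\nabla\varphi=\theta$ and $D^2\varphi=\partial_\theta\mathcal A$. Along the curve, $\varphi/a$ is affine and vanishes to first order, hence identically. Thus $\theta\cdot\ddot x=-\partial_\theta\mathcal A(\dot x,\dot x)$, and (MTW) on the segment $[q,q']$ gives $D^2_pM(\xi,\xi)\ge c\delta^2|\xi|^2$. Since $|D_p^2M|\le C\delta^2$ and $|\nabla_pM|\ge c\delta$, we get for arbitrary $\xi$
\[
D_p^2M(\xi,\xi)\ge c\delta^2|\xi|^2-C(\nabla_pM\cdot\xi)^2,
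\]
and the lemma follows.
\end{proof}

We shall update potentials by $\psi\mapsto\psi+\Phi(s)$, where $\Phi(s)=s-Ks^2$. The next lemma fixes $K$. It compares a moved cell with the linearization of its boundary.

\begin{lemma}[Tangent inequality]\label{lem:tangent}
There is a constant $K$ with the following property. Let $x,x'\in X$, $(y,v)\in\cY\times I$, and $|s|\le c$ with $v+\Phi(s)\in I$. Put $\lambda=1-2Ks\in[\frac12,\frac32]$ and define $\zeta\in\R^d$ by
\[
\lambda D_xP(x,y,v)\zeta=P(x',y,v+\Phi(s))-P(x,y,v)-\lambda s\,\partial_vP(x,y,v).
\]
\begin{itemize}
\item[(a)] If $G(x,y',v')=G(x,y,v)$ with $y'\in\cY$, if $|s'|\le c$, and if $G(x',y',v'+\Phi(s'))\le G(x',y,v+\Phi(s))$, then
\[
(q'-q)\cdot\zeta\le a's'-as+C\delta^2s^2 .
\]
\item[(b)] If $n$ is an outer unit normal to $X$ at $x$, then $n\cdot\zeta\le Cs^2$.
\item[(c)] $\lambda D_xP\,\zeta=P(x',y,v)-P(x,y,v)+O(|s||x'-x|+s^2)$.
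\end{itemize}
\end{lemma}

\begin{proof}
Put $\tau=\Phi(s)=\lambda s+Ks^2$. Then (b) follows from (Conv) and (c) from Taylor's formula. For (a), let $p=P(x,y,v)$, $p+\xi=P(x',y,v+\tau)$ and $\sigma=\Phi(s')-\Phi(s)$. The hypothesis reads $M(p+\xi,v+\tau)\le M(p,v)+\tau+\sigma$. Hence
\[
E:=M(p+\xi,v)-M(p,v)\le\sigma-(\partial_vM-1)\tau+C\delta^2(|\xi||\tau|+\tau^2).
\]
By Lemma~\ref{lem:convex}, $\nabla_pM\cdot\xi\le(e^{K_0E}-1)/K_0-c\delta^2|\xi|^2$. The right-hand side increases with $E$, and $\partial_vM-1=O(\delta^2)$. Therefore
\[
\nabla_pM\cdot\xi\le\sigma-(\partial_vM-1)\tau+C_0(\sigma^2+\delta^2\tau^2),
\]
with $C_0$ independent of $K$. Take $K=4C_0$ and $|s|,|s'|\le1/(4K)$. Then $\sigma=\lambda(s'-s)-K(s'-s)^2$ and $|\sigma|\le2|s'-s|$, so that
\[
\nabla_pM\cdot\xi\le\lambda(s'-s\,\partial_vM)+C\delta^2s^2 .
\]
We conclude with \eqref{eq:M}.
\end{proof}

\subsection{Laguerre cells and $G$-transform}
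Fix $\psi\in I^Y$ and write $u=u_\psi$, $\Lag_i=\Lag_i(\psi)$, $H=H(\psi)$. We denote by $G_i,a_i,q_i,P_i$ the functions $G,a,\nabla_xG,P$ at $(\cdot,y_i,\psi_i)$. We also set
\[
\delta_{ij}=|y_i-y_j|,\qquad M_{ij}(x)=Z(x,y_j,G_i(x)),\qquad g_i(x)=\psi_i-Z(x,y_i,u(x)).
\]
The \emph{gap} $g_i$ is uniformly Lipschitz and comparable to $u-G_i\ge0$. We have $\psi_i\ge u^*(y_i)$, with equality exactly when $\Lag_i\neq\emptyset$. Moreover
\begin{equation}\label{eq:gap}
M_{ij}-\psi_j\le-g_j+Cg_i\quad\text{on }X,\text{ with equality on }\Lag_i .
\end{equation}
By Lemma~\ref{lem:convex}, the cell $\Lag_i=\bigcap_j\{M_{ij}\le\psi_j\}$ is convex in the chart $P_i$. In that chart the level sets of $M_{ij}$ have bounded area, being parts of boundaries of convex sets, and $|\nabla M_{ij}|\ge ch$. The coarea formula therefore gives
\begin{equation}\label{eq:lip}
\|H(\psi)-H(\psi')\|_1\le CN^2h^{-1}\|\psi-\psi'\|_\infty .
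\end{equation}

\begin{definition}[Spread measures]
A measure $m$ on $Y$ is \emph{$(\kappa,r_0)$-spread} if $m(\B(y,r_0))\le\kappa r_0^{d-1}$ for every $y\in\R^d$.
\end{definition}

The following lemma is Loeper's tube argument \cite{Lo}, used at a single scale. See \cite{Je} for its extension to generated Jacobian equations.

\begin{lemma}[Small sections]\label{lem:small}
Let $\kappa_1=cr^{2d-1}$ and $t=cr^2r_0^2$, with small enough constants $c$. Assume that $H(\psi)$ is $(\kappa_1,r_0)$-spread. If $x\in\Lag_i$ and $g_i(x')\le t$, then $|x-x'|\le r$.
\end{lemma}

\begin{proof}
Assume $|x-x'|>r$ and work in the chart $P_i$. By \eqref{eq:gap}, $m_j=M_{ij}-\psi_j$ is at most $Ct$ at both ends of the segment $[P_i(x),P_i(x')]$. By Lemma~\ref{lem:convex}, within distance $r'$ of the middle third of this segment,
\[
e^{K_0m_j}\le1+Ct+Cr'\delta_{ij}-cr^2\delta_{ij}^2 .
\]
For $r'=cr^2r_0$ and $\delta_{ij}\ge r_0$ this is less than $1$, that is $G_j<G_i$. Hence the part of this tube lying in $P_i(X)$ is covered by the cells with $\delta_{ij}<r_0$. Since $P_i(X)$ is convex and contains a ball of fixed radius, that part has mass at least $cr(r')^{d-1}=cr^{2d-1}r_0^{d-1}$, a contradiction.
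\end{proof}

We may assume $t\le\min(r,\sigma_0)$.

\begin{definition}[Admissible potentials]
A potential $\psi\in I^Y$ is \emph{admissible} if $|\int u_\psi\dd\mu-z_0|\le\sigma_0$ and $H(\psi)$ is $(\kappa_1,r_0)$-spread. It is \emph{regular} if in addition $H_i(\psi)>0$ for all $i$.
\end{definition}

\section{Resolution of the generated Jacobian equation}\label{sec:num}
Let $\psi$ be regular. Its cells are Lipschitz domains, and have density $1/2$ at almost every boundary point. Hence, up to negligible sets, $\partial\Lag_i$ is the disjoint union of $\Lag_i\cap\partial X$ and of the interfaces $F_{ij}=\Lag_i\cap\Lag_j$. On $F_{ij}$ the outer normal is $(q_j-q_i)/|q_j-q_i|$. Define the matrix $L$ by
\[
(Ls)_i=\sum_{j\ne i}\int_{F_{ij}}\rho\,\frac{a_js_j-a_is_i}{|q_j-q_i|}\dd\mathcal H^{d-1}.
\]
This is the expression of $DH(\psi)$ found in \cite{GMT}; we use only the formula. The columns of $L$ sum to zero and its off-diagonal entries are nonnegative. We also set
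\[
D_i=H_i+\sum_{j\ne i}\delta_{ij}|F_{ij}|+|\Lag_i\cap\partial X|,\qquad
\cE(f)=\sum_{i<j}\frac{|F_{ij}|}{\delta_{ij}}(f_i-f_j)^2 .
\]

\subsection{Kernel and inverse of $L$}
We identify $f\in\R^N$ with the function equal to $f_i$ on $\Lag_i$. We write $\bar f=\int f\dd\mu$ and $2^*=2d/(d-1)$.

\begin{lemma}\label{lem:sobolev}
For regular $\psi$, we have $\sum_iD_i\le C$ and
\[
\|f-\bar f\|_D^2+\|f-\bar f\|_{L^{2^*}(\mu)}^2\le C\cE(f).
\]
If $\mu(\{f\ne0\})\le1/2$, the same holds with $\bar f$ replaced by $0$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $\TV(f)=\sum_{i<j}|F_{ij}||f_i-f_j|$. The flux of $q_i$ through $\partial\Lag_i$ is $O(H_i)$. Multiply it by $f_i$ and sum over $i$. The integrand on $F_{ij}$ is then $-\frac12(f_i+f_j)|q_j-q_i|+O(|f_i-f_j|)$, and the terms on $\partial X$ are bounded by the trace theorem in $BV(X)$. Thus
\[
\textstyle\sum_if_iD_i\le C(\TV(f)+\bar f).
\]
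With $f=1$ we get $\sum D_i\le C$. Now let $f$ be arbitrary. Apply this inequality and the Sobolev inequality in $BV(X)$ to $f^2$, and use $\TV(f^2)\le C\cE(f)^{1/2}\|f\|_D$. This gives
\[
\|f\|_D^2+\|f\|_{L^{2^*}}^2\le C(\cE(f)+\|f\|_{L^2}^2).
\]
By interpolation the $L^2$ norm can be replaced by the $L^1$ norm. Finally, the Poincar\'e inequality in $BV(X)$ gives $\|f-\bar f\|_{L^1}\le C\TV(f)\le C\cE(f)^{1/2}$. If $f$ vanishes on half of the mass, then $|\bar f|\le2\|f-\bar f\|_{L^1}$.
\end{proof}

We next build barriers. Let $\psi$ be admissible and $x_0\in X$. With $a_0=\frac18\min_{X\times\cY\times I}a$, define the following functions of $(y,v)$:
\[
e=\frac{a_0}{a(x_0,y,v)},\qquad\chi=\frac{|\nabla_xG(x_0,y,v)|^2}{a(x_0,y,v)},\qquad g=v-Z(x_0,y,u(x_0)).
\]
Let $b=(\sqrt{1+4Kg}-1)/(2K)$, so that $\Phi(-b)=-g$. We have $e_0\le e\le1/8$ for a constant $e_0>0$.

Let $\mathcal N$ be a set of at most $C_*$ points of $X$, at distance at least $\vartheta t$ from $\partial X$, such that every point of $X$ is within $C\vartheta t$ of $\mathcal N$. We fix the constant $\vartheta$ so small that every nonempty cell $\Lag_i$ has a point $x_0\in\mathcal N$ with
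\begin{equation}\label{eq:net}
g_i(x_0)\le e_0t/16 .
\end{equation}
For $x_0\in\mathcal N$ and $|\beta|\le1$ we set
\[
W^\beta=\beta e+\omega\chi-b/t,\qquad W_i^\beta=W^\beta(y_i,\psi_i),
\]
where $\omega>0$ is a small constant with $\omega\chi\le e_0/16$. Note that $W_i^\beta<-1/4$ when $g_i(x_0)>t$, because then $b\ge t/2$.

\begin{lemma}[Barrier]\label{lem:barrier}
Let $\omega$, and then $r$, be small enough. Assume $\Lag_i\ne\emptyset$ and $g_i(x_0)\le t$. Then there is a vector field $V$ on $\Lag_i$, of $\mathcal C^1$ norm at most $C_*$, such that for every $x\in\Lag_i$:
\begin{itemize}
\item[(a)] if $(y',v')\in\cY\times I$ and $G(x,y',v')=u(x)$, then
\[
a'W^\beta(y',v')-a_iW_i^\beta\ge(q'-q_i)\cdot V+c|y'-y_i|^2;
\]
\item[(b)] for some $\lambda\in[\frac12,\frac32]$, the ball of radius $ct$ centred at $P_i(x)+\lambda tD_xP_i\,V$ is contained in $P_i(X)$.
\end{itemize}
If $\psi$ is regular, then $(LW^\beta)_i\ge c_1D_i-C_*H_i$, where $c_1>0$ depends only on the data.
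\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, $|x-x_0|\le r$, and so $|g(y',v')|\le Cr$. Write $\delta=|y'-y_i|$, and use primes for values at $(y',v')$. Apply Lemma~\ref{lem:tangent} with $x'=x_0$, $s=-b_i$ and $s'=-b'$. This is allowed because both moved functions take the value $u(x_0)$ at $x_0$. We obtain
\[
-(a'b'-a_ib_i)\ge(q'-q_i)\cdot\zeta-Ct^2\delta^2 .
\]
As functions of $(y,v)$, the products $a(x,y,v)e$ and $a(x,y,v)\chi$ differ from $a_0$ and $|\nabla_xG(x,y,v)|^2$ by $O(r)$ in $\mathcal C^2$ norm. Use $q$ as a coordinate on the set $\{G(x,\cdot,\cdot)=u(x)\}$, and let $\zeta^e,\zeta^\chi$ be the gradients of these two products at $q_i$. Then $|\zeta^e|\le Cr$, $|\zeta^\chi|\le C$, and
\begin{align*}
a'e'-a_ie_i&=(q'-q_i)\cdot\zeta^e+O(r\delta^2),\\
a'\chi'-a_i\chi_i&=(q'-q_i)\cdot\zeta^\chi+|q'-q_i|^2+O(r\delta^2).
\end{align*}
For small $\delta$ this is Taylor's formula, and for $\delta\ge c$ it follows from the $\mathcal C^1$ bounds. Put $V=\zeta/t+\beta\zeta^e+\omega\zeta^\chi$. Then (a) holds with the constant $c\omega-Cr$. By Lemma~\ref{lem:tangent}(c),
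\[
P_i(x)+\lambda tD_xP_i\,V=P_i(x_0)+O(t(r+\omega)),
\]
and $P_i(x_0)$ is at distance at least $c\vartheta t$ from $\partial P_i(X)$. Hence (a) and (b) hold if $r\ll\omega\ll\vartheta$.

By (b) and convexity, $V\cdot n\le-c$ on $\Lag_i\cap\partial X$. Together with (a), this gives
\[
(LW^\beta)_i\ge\int_{\partial\Lag_i}\rho\,V\cdot n+c(D_i-H_i),
\]
and we conclude by the divergence theorem.
\end{proof}

\begin{lemma}[Critical density]\label{lem:critical}
Let $r$ be small enough, let $\psi$ be regular, and let $s\in\R^N$ satisfy $Ls\ge-c_1D$.
\begin{itemize}
\item[(a)] If $\max s=1/8$, then $\mu(\{s>e_0/8\})\ge c_*$.
\item[(b)] If $\max s=-e_0/8$, then $\mu(\{s>-1/8\})\ge c_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Stampacchia's truncation method \cite{St}. Choose $x_0$ satisfying \eqref{eq:net} for an index where $s$ is maximal. Put $\beta_0=-1/2$ in case (a) and $\beta_0=1/4$ in case (b). For $\beta\in[\beta_0,\beta_0+\frac14]$ let
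\[
f_\beta=(s+W^\beta)_+,\qquad m(\beta)=\mu(\{f_\beta>0\}).
\]
The function $f_{\beta_0}$ is positive at the chosen index, and $\{f_{\beta_0+1/4}>0\}$ is contained in the set of the statement. So it suffices to bound $m(\beta_0+\frac14)$ from below, and we may assume that it is at most $1/2$.

If $(f_\beta)_i>0$, then $g_i(x_0)\le t$. Hence $\Lag_i\subset\B(x_0,r)$ and
\[
(Lf_\beta)_i\ge(L(s+W^\beta))_i\ge-C_*H_i .
\]
Put $\phi=f_\beta/e$ and $\tilde a_i=a_ie_i$. On the interfaces of these cells, $|\tilde a_j-\tilde a_i|\le Cr\delta_{ij}$. Therefore
\begin{align*}
C_*\|\phi\|_{L^1}\ge-\sum_i\phi_i(Lf_\beta)_i
&=\sum_{i<j}\int_{F_{ij}}\rho\,\frac{(\tilde a_j\phi_j-\tilde a_i\phi_i)(\phi_j-\phi_i)}{|q_j-q_i|}\\
&\ge c\cE(\phi)-Cr^2\|\phi\|_D^2 .
\end{align*}
For small $r$, Lemma~\ref{lem:sobolev} bounds the right-hand side from below by $c\|\phi\|^2_{L^{2^*}}$. By H\"older's inequality, $F(\beta)=\|f_\beta\|_{L^1}$ satisfies $F\le C_*m^{1+1/d}$. Since $F'\ge e_0m\ge c_*F^{d/(d+1)}$ almost everywhere and $F(\beta_0)>0$, we get $F(\beta_0+\frac14)\ge c_*$. The claim follows because $F\le Cm$.
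\end{proof}

From now on we let $\alpha_i=\int_{\Lag_i}a_i\dd\mu$.

\begin{proposition}\label{prop:linear}
Let $\psi$ be regular. The kernel of $L$ is spanned by a vector $w$ with $1\le w_i\le C_*$, and the image of $L$ is $\{\sum_if_i=0\}$. For every $s\in\R^N$,
\begin{equation}\label{eq:garding}
\|s\|_D^2\le C_*\big(\|s\|_\infty\|Ls\|_1+\|s\|_H^2\big).
\end{equation}
If $\alpha\cdot s=0$, then
\begin{equation}\label{eq:inverse}
\|s\|_D\le C_*\|Ls/D\|_D,\qquad\|s\|_\infty\le C_*\|Ls/D\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sobolev} the graph of $L$ is connected. As in \cite{GMT}, the Perron--Frobenius theorem then gives the image of $L$ and a positive vector $w$ spanning its kernel. On $F_{ij}$ put $l=\log(w_j/w_i)$ and $l'=\log(a_j/a_i)=O(\delta_{ij})$. We have
\[
0=\sum_i\frac{(Lw)_i}{w_i}=\sum_{i<j}\int_{F_{ij}}\rho\,a_i\frac{(e^{l+l'}-1)(1-e^{-l})}{|q_j-q_i|}.
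\]
Distinguishing whether $|l|\ge2|l'|$, we see that the numerator is at least $cl^2-C\delta_{ij}^2$. Hence $\cE(\log w)\le C$, and $\log w$ has bounded variance for $\mu$. By Lemma~\ref{lem:critical}, applied to suitable multiples of $w$ and $-w$, the sets $\{w\ge c\max w\}$ and $\{w\le C\min w\}$ both have mass at least $c_*$. Chebyshev's inequality gives $\max w\le C_*\min w$.

We now divide by $w$, as is customary for non-reversible operators (see e.g.\ \cite{C16,ZZ}). The matrix $(L_{ij}w_j)$ has zero row sums and zero column sums. So, for $\phi=s/w$,
\[
-\phi\cdot Ls=\tfrac12\sum_{i\ne j}L_{ij}w_j(\phi_i-\phi_j)^2\ge c\cE(\phi).
\]
With Lemma~\ref{lem:sobolev} this proves \eqref{eq:garding}. If $\alpha\cdot s=0$, then $|\bar\phi|\le C_*\|\phi-\bar\phi\|_H$. Hence $\|s\|_D^2\le C_*\cE(\phi)\le C_*\|s\|_D\|Ls/D\|_D$. Finally, apply Lemma~\ref{lem:critical}(a) to $\pm s/(8\|s\|_\infty)$. Either $\|Ls/D\|_\infty>8c_1\|s\|_\infty$, or
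\[
\|s\|_\infty\le C_*\|s\|_H\le C_*\|Ls/D\|_\infty .\qedhere
\]
\end{proof}

\subsection{Second-order regularity of $H$}
In this subsection $\psi$ is regular, $\|s\|_\infty\le c_*$ and $\psi'=\psi+\Phi(s)$. We write
\[
u'=u_{\psi'},\qquad\Lag_i'=\Lag_i(\psi'),\qquad\theta_i=H_i(\psi')/H_i,\qquad\lambda_i=1-2Ks_i .
\]
For a Lipschitz function $k:X\to[1,2]$, let $L^k$ be the matrix obtained from $L$ by replacing $\rho$ with $k\rho$. Its columns also sum to zero.

If $\theta_i>0$, consider the normalized restrictions of $\mu$ to $\Lag_i$ and to $\Lag_i'$, read in the charts $P(\cdot,y_i,\psi_i)$ and $P(\cdot,y_i,\psi_i')$ respectively. The Brenier map between them defines a map $x\mapsto x'$ from $\Lag_i$ to $\Lag_i'$. We let $\zeta(x)$ be the vector associated with $(x,x',y_i,\psi_i,s_i)$ in Lemma~\ref{lem:tangent}.

\begin{lemma}[Cellwise inequality]\label{lem:cell}
If $\theta_i>0$, then
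\begin{equation}\label{eq:cell}
\lambda_i(L^ks)_i+Cs_i^2D_i\ge\int_{\Lag_i}\big(k\log\theta_i-C|x'-x|^2+\lambda_i\nabla k\cdot\zeta\big)\dd\mu .
\end{equation}
If $\Lag_i'\ne\emptyset$ and we take instead for $x'$ any fixed point of $\Lag_i'$, then
\begin{equation}\label{eq:cell2}
\lambda_i(L^ks)_i+Cs_i^2D_i\ge\int_{\Lag_i}\big(-C+\lambda_i\nabla k\cdot\zeta\big)\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
In the chart, the Brenier map $\Xi$ is the gradient of a Lipschitz convex function. It has bounded variation, and its boundary trace takes values in the closed convex set representing $\Lag_i'$. In both cases, Lemma~\ref{lem:tangent}(a,b) and the Gauss--Green formula give
\[
(L^ks)_i+Cs_i^2D_i\ge\int_{\partial\Lag_i}k\rho\,\zeta\cdot n=\int_{\mathrm{int}\,\Lag_i}\big(k\dv(\rho\zeta)+\rho\nabla k\cdot\zeta\big).
\]
If $x'$ is constant, then $\zeta$ is bounded in $\mathcal C^1$ and \eqref{eq:cell2} follows.

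For \eqref{eq:cell}, let $\varrho(p,v)$ be the density of $\mu$ in the chart $P(\cdot,y_i,v)$. It satisfies $\partial_v\varrho+\dv_p(\varrho\,\partial_vP)=0$. In the chart $P_i$, the field $\lambda_i\zeta$ becomes $\Xi(p)-p-\lambda_is_i\partial_vP$. The singular part of $\dv\Xi$ is nonnegative. Hence the measure $\dv(\lambda_i\rho\zeta)$ is at least $\mu$ times
\[
\operatorname{tr}D\Xi-d+\nabla_p\log\varrho\cdot(\Xi-p)+\lambda_is_i\,\partial_v\log\varrho .
\]
The Monge--Amp\`ere equation holds almost everywhere \cite{Mc}, so
\[
\operatorname{tr}D\Xi-d\ge\log\det D\Xi=\log\theta_i+\log\varrho(p,\psi_i)-\log\varrho(\Xi,\psi_i').
\]
By Taylor's formula, the previous expression is at least $\log\theta_i-C(|x'-x|^2+s_i^2)$.
\end{proof}

The term $|x'-x|^2$ in \eqref{eq:cell} has the wrong sign, because $\varrho$ need not be log-concave. We compensate for it by the choice of $k$.

\begin{lemma}[Concave weight]\label{lem:weight}
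Let $\Lambda\ge1$, and let $r$ be small enough in terms of $\Lambda$. There is a $C_*$-Lipschitz function $k:X\to[1,2]$ such that, for all $i$, almost every $x\in\Lag_i$ and all $x'\in X$,
\[
\nabla k(x)\cdot D_xP_i(x)^{-1}\big(P_i(x')-P_i(x)\big)\ge k(x')-k(x)+\Lambda|x'-x|^2-C_*g_i(x').
\]
\end{lemma}

\begin{proof}
Choose $A\le C_*$ with $A(1-e^{-K_0t})>2\Lambda(\diam X)^2$. Set $k=2-\hat k$, where
\[
\hat k(x)=\max_j\max_{z\in\Lag_j}\Big(2\Lambda|x-z|^2+A\big(e^{-K_0g_j(x)}-1\big)\Big).
\]
Taking $z=x$ shows that $\hat k\ge0$. At a maximizer $(j,z)$ we therefore have $g_j(x)\le t$, and $|x-z|\le r$ by Lemma~\ref{lem:small}. Thus $\hat k\le2\Lambda r^2\le1$.

Let $x$ be an interior point of $\Lag_i$ where $\hat k$ is differentiable, and let $(j,z)$ be a maximizer at $x$. Put
\[
\varphi(x')=2\Lambda|x'-z|^2+A\big(e^{K_0(M_{ij}(x')-\psi_j)}-1\big).
\]
By \eqref{eq:gap}, $\hat k\ge\varphi-C_*g_i$, with equality at $x$. Since $g_i=0$ near $x$, we have $\nabla\hat k(x)=\nabla\varphi(x)$. In the chart $P_i$, the second term of $\varphi$ is convex. The first term exceeds its tangent plane at $x$ by at least $2\Lambda(1-Cr)|x'-x|^2$, because $|x-z|\le r$. The lemma follows.
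\end{proof}

We fix $K_1=2C$, where $C$ is the constant of \eqref{eq:cell}. The next proposition is the main estimate, and its proof makes the last restriction on $r$.

\begin{proposition}[Quadratic remainder]\label{prop:quadratic}
Let $\psi$ be regular and $\|s\|_\infty\le c_*$. Define $\gamma$ by
\[
Ls+K_1s^2D=\gamma H,
\]
and assume $\|\gamma\|_\infty\le1/4$. Then, with $Q=\|\gamma\|_H^2+\|s\|_D^2$,
\[
\|H(\psi')-(1+\gamma)H\|_1+\Big|\int(u'-u)\dd\mu+\alpha\cdot s\Big|\le C_*Q .
\]
\end{proposition}

\begin{proof}
Call $i$ \emph{good} if $\theta_i\ge1/2$, and \emph{bad} otherwise. For good $i$, let $d_i^2$ be the $\mu$-average of $|x'-x|^2$ over $\Lag_i$. For bad $i$, put $d_i=0$. Set
\[
R_i=\theta_i-1-\gamma_i,\qquad R=\sum_iH_i|R_i|,\qquad S=\sum_iH_id_i^2 .
\]
We first bound all errors by $Q+S$, and then show that $S\le C_*Q$.

\medskip\noindent\textbf{Step 1. Conservation of mass.}
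For good $i$, \eqref{eq:cell} with $k=1$ gives $\log\theta_i\le\lambda_i\gamma_i+Cd_i^2$. Hence $\theta_i\le C$ and $R_i\le C(\gamma_i^2+s_i^2+d_i^2)$. For bad $i$ we have $R_i\le-1/4$. Since $\sum_iH_iR_i=-K_1\|s\|_D^2$, these upper bounds yield
\begin{equation}\label{eq:R}
R+\sum_{i\text{ bad}}H_i+\sum_iH_i(\theta_i-1)^2\le C(Q+S).
\end{equation}

\medskip\noindent\textbf{Step 2. Empty cells.}
Define $\hat s$ by $\psi_i+\Phi(\hat s_i)=(u')^*(y_i)$. Since $\psi_i=u^*(y_i)$, we have $\|\hat s\|_\infty\le C\|s\|_\infty$. The potential $\psi+\Phi(\hat s)$ generates the same function $u'$, and all its cells are nonempty. When $\Lag_i'\ne\emptyset$, we have $\hat s_i=s_i$ and the cell is unchanged. So $f=\hat s-s$ is supported on bad indices.

Apply Lemma~\ref{lem:cell} to $\hat s$ with $k=1$, and use $Ls\le\gamma H$. This gives
\[
(Lf)_i\ge
\begin{cases}
-CH_i(|R_i|+\gamma_i^2+d_i^2)-Cs_i^2D_i&\text{for good }i,\\
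-CH_i-C\hat s_i^2D_i&\text{for bad }i.
\end{cases}
\]
The entries of $Lf$ sum to zero, so $\|Lf\|_1\le C(Q+S+\|f\|_D^2)$. By \eqref{eq:garding} and \eqref{eq:R},
\[
\|f\|_D^2\le C_*\|s\|_\infty(Q+S+\|f\|_D^2).
\]
For $\|s\|_\infty$ small enough we deduce
\begin{equation}\label{eq:shat}
\|\hat s\|_D^2\le C(Q+S).
\end{equation}

\medskip\noindent\textbf{Step 3. The gap on the new cells.}
Let $\pi_i=G(\cdot,y_i,\psi_i')-G_i$, whose $\mathcal C^1$ norm is at most $C|s_i|$. On $\Lag_j\cap\Lag_i'$ we have
\begin{equation}\label{eq:pi}
\pi_j\le u'-u\le\pi_i,\qquad u-G_i\le\pi_i-\pi_j .
\end{equation}
Put $\Pi=\sum_i\big(\int_{\Lag_i'}\pi_i\dd\mu-\int_{\Lag_i}\pi_i\dd\mu\big)$. Comparing the two integrals through the map $x\mapsto x'$ when $i$ is good, and bounding them separately when $i$ is bad, we get
\begin{equation}\label{eq:Pi}
c\sum_i\int_{\Lag_i'}g_i\dd\mu\le\Pi\le C\sum_iH_i|s_i|\big(|\theta_i-1|+d_i\big)\le C\sqrt{Q(Q+S)} .
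\end{equation}

\medskip\noindent\textbf{Step 4. The displacement.}
Let $k$ be given by Lemma~\ref{lem:weight}, with $\Lambda$ to be chosen. In this step the constants $C$ do not depend on $\Lambda$. Let $\zeta$ and $\lambda_i$ now refer to $\hat s$. By Lemma~\ref{lem:tangent}(c) and Young's inequality,
\[
\lambda_i\nabla k\cdot\zeta\ge k(x')-k(x)+(\Lambda-1)|x'-x|^2-C_*\big(g_i(x')+\hat s_i^2\big).
\]
Write $\Delta_i=\int_{\Lag_i'}k\dd\mu-\int_{\Lag_i}k\dd\mu$, so that $\sum_i\Delta_i=0$.

Let $i$ be bad. We have $|\Delta_i|\le2H_i$, and $g_i(x')\le C\|s\|_\infty$ at any point $x'$ of the new cell. For $\|s\|_\infty$ small enough, \eqref{eq:cell2} gives
\[
(L^k\hat s)_i\ge\Delta_i-CH_i-C\hat s_i^2D_i .
\]
Let $i$ be good, and let $k_i,k_i'$ be the averages of $k$ over $\Lag_i,\Lag_i'$. By \eqref{eq:cell},
\[
\lambda_i(L^k\hat s)_i\ge H_i\big(k_i\log\theta_i+k_i'-k_i+(\Lambda-C)d_i^2\big)-C_*\Big(s_i^2D_i+\int_{\Lag_i'}g_i\dd\mu\Big).
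\]
We have $|k_i'-k_i|\le\min(1,C_*d_i)$, $\theta_i-1=\gamma_i+R_i$ and $\frac12\le\theta_i\le C$. It follows that
\[
\big|\lambda_i^{-1}(k_i\log\theta_i+k_i'-k_i)-(\theta_ik_i'-k_i)\big|\le C|R_i|+d_i^2+C_*(\gamma_i^2+s_i^2).
\]
Moreover $H_i(\theta_ik_i'-k_i)=\Delta_i$. We now sum the lower bounds on $(L^k\hat s)_i$ over all $i$. Using \eqref{eq:R}, \eqref{eq:shat} and \eqref{eq:Pi}, we obtain
\[
0\ge(\Lambda/2-C)S-C_*Q-C_*\sqrt{Q(Q+S)} .
\]
Choose $\Lambda=2C+2$, which fixes $r$ in terms of the data. Then $S\le C_*Q$, so $R+\Pi\le C_*Q$. Finally, by \eqref{eq:pi}, $\int(u'-u)\dd\mu$ differs by at most $\Pi$ from $\sum_i\int_{\Lag_i}\pi_i\dd\mu=-\alpha\cdot s+O(Q)$.
\end{proof}

\subsection{Damped Newton algorithm}
Let $\psi$ be regular and let $\gamma\in\R^N$ satisfy $\sum_i\gamma_iH_i=0$. Starting from $s^0=0$, solve
\begin{equation}\label{eq:step}
Ls^{n+1}=\gamma H-K_1\big((s^n)^2D-\|s^n\|_D^2H\big),\qquad\alpha\cdot s^{n+1}=0 .
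\end{equation}
The vector $s^1$ is the usual Newton direction, and the later iterates are corrections computed with the same matrix. We call $\psi'=\psi+\Phi(s^J)$, with $J=2+\lceil2\log_2(1/\min_iH_i)\rceil$, the \emph{Newton step} for $\gamma$.

\begin{corollary}[Newton step]\label{cor:step}
If $\|\gamma\|_\infty\le c_*$, the Newton step satisfies
\[
\|H(\psi')-(1+\gamma)H\|_1+\Big|\int(u_{\psi'}-u_\psi)\dd\mu\Big|\le C_*\sum_i\gamma_i^2H_i .
\]
\end{corollary}

\begin{proof}
The right-hand sides of \eqref{eq:step} sum to zero. By \eqref{eq:inverse}, the iteration maps a ball $\{\|s\|_\infty\le C_*\|\gamma\|_\infty\}$ to itself, and is a contraction of ratio $1/2$ there. Also
\[
\|s^{n+1}\|_D\le C_*(\|\gamma\|_H+\|s^n\|_\infty\|s^n\|_D),
\]
so that $\|s^n\|_D\le C_*\|\gamma\|_H$ for all $n$. Define $\tilde\gamma$ by $Ls^J+K_1(s^J)^2D=\tilde\gamma H$. Since $\|\gamma\|_\infty^2\le\|\gamma\|_H^2/\min H$,
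\[
\|\tilde\gamma-\gamma\|_\infty\le K_1\|s^{J-1}\|_D^2+C_*2^{-J}\|\gamma\|_\infty^2/\min H\le C_*\|\gamma\|_H^2 .
\]
We conclude by applying Proposition~\ref{prop:quadratic} to $s^J$.
\end{proof}

A Newton step may destroy a few cells. We let this happen, remove the corresponding points, and bring them back later by means of the next lemma. For a potential defined on a subset of $Y$, the missing masses are set to zero. An \emph{evaluation} of $u$ at $x$ returns $u(x)$ and a maximizing index. Operations involving only the data, such as evaluating $Z$ or separating a point from $X_{y,v}$, count as elementary.

\begin{lemma}[Insertion]\label{lem:insert}
Let $\psi$ be admissible on $Y'\subset Y$, and let $0<\delta\le c_*h^2$. With $C_*N\log^2(1/\delta)$ evaluations of $u=u_\psi$, one can compute $\psi'\in I^Y$ such that $H_i(\psi')\ge c\delta^{2d}$ for all $i$, and
\[
\|u_{\psi'}-u\|_\infty+\|H(\psi')-H(\psi)\|_1\le C_*N^2\delta/h .
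\]
\end{lemma}

\begin{proof}
The potential $\hat\psi_i=u^*(y_i)$, defined on all of $Y$, has the same function $u$ and the same masses as $\psi$. It is thus admissible, and its cells are nonempty.

We first approximate $\hat\psi_i$. For $v\in I$, the set $\{G(\cdot,y_i,v)\ge u\}$ is convex in the chart $P(\cdot,y_i,v)$. It is empty if $v>\hat\psi_i$, and it contains a ball of radius $c\delta^2$ if $v\le\hat\psi_i-\delta^2$. By Lemma~\ref{lem:convex}, one evaluation of $u$ either certifies that a point belongs to this set or gives a separating hyperplane. The ellipsoid method \cite{GLS} and a bisection on $v$ therefore yield $\tilde\psi_i$ with $|\tilde\psi_i-\hat\psi_i|\le C\delta^2$, after $C\log^2(1/\delta)$ evaluations.

Let $W=\sum_{x_0\in\mathcal N}(W^1)_+$, where the barriers are those of $\hat\psi$. This function is $C_*$-Lipschitz in $v$. Set $\psi_i'=\tilde\psi_i+\delta W(y_i,\tilde\psi_i)$. Then $\psi'=\hat\psi+\delta W+O(\delta^2)$, where $W_i=W(y_i,\hat\psi_i)$ and the $O$'s now involve constants $C_*$. The last claim of the lemma follows from \eqref{eq:lip}.

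Fix $i$ and $x\in\Lag_i(\hat\psi)$. Let $\mathcal N_i$ be the set of $x_0\in\mathcal N$ with $W_i^1>0$. It is nonempty by \eqref{eq:net}, and its points satisfy $g_i(x_0)\le t$. Let $V$ be the sum over $\mathcal N_i$ of the vectors $V(x)$ given by Lemma~\ref{lem:barrier}. By part (b) of that lemma and convexity, the point $P_i(x)+\delta D_xP_iV$ lies in $P_i(X)$, at distance at least $c_*\delta$ from the boundary. Its preimage $x^\delta=x+\delta V+O(\delta^2)$ thus satisfies $\B(x^\delta,\delta^2)\subset X$.

We claim that this ball lies in $\Lag_i(\psi')$. Let $j\ne i$. If $g_j(x)\ge C_*\delta$ with $C_*$ large, then $G(\cdot,y_j,\psi_j')<G(\cdot,y_i,\psi_i')$ on the ball. Otherwise, apply Lemma~\ref{lem:barrier}(a) with $v'=\hat\psi_j-g_j(x)$ for each $x_0\in\mathcal N_i$. The other points of $\mathcal N$ contribute zero to $W_i$ and a nonnegative amount to $W_j$. Hence, at $x$,
\[
a_jW_j-a_iW_i\ge(q_j-q_i)\cdot V+ch^2-C_*\delta .
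\]
By Taylor's formula, $G(\cdot,y_j,\psi_j')-G(\cdot,y_i,\psi_i')\le-c\delta h^2+C_*\delta^2<0$ on the ball.
\end{proof}

The algorithm starts from a problem of bounded size.

\begin{lemma}[Initialization]\label{lem:init}
Let $\kappa>0$ be small enough in terms of the data, and let $\nu$ be a $(2\kappa,r_0)$-spread probability measure on $Y$. With $C_*N$ operations and $C_*$ diagrams of at most $C_*$ points, one can compute $Y_0\subset Y$ and $\psi\in I^{Y_0}$ such that $H(\psi)$ is $(\kappa_1/2,r_0)$-spread and $|\int u_\psi\dd\mu-z_0|\le\sigma_0/2$.
\end{lemma}

\begin{proof}
Let $Y_0$ be a maximal $r_0$-separated subset of $Y$. Move the mass of each point of $Y$ to a nearest point of $Y_0$. The resulting measure $\nu^0$ is $(C\kappa,r_0)$-spread, and we choose $\kappa$ with $C\kappa\le\kappa_1/4$. It is enough to show that there is $\psi\in I^{Y_0}$ with $H(\psi)=\nu^0$ and $\int u_\psi\dd\mu=z_0$. Indeed, by \eqref{eq:lip}, a search on a grid of mesh $c_*$ then finds the required potential.

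Put $m=(\int u_\psi\dd\mu-z_0)/\sigma_0$ and $F_i=H_i(\psi)-\nu_i^0+m$. By Brouwer's theorem, some $\psi$ equals the projection of $\psi+F(\psi)$ onto $I^{Y_0}$. If $|m|>1$, all the $F_i$ have the strict sign of $m$. Then all the $\psi_i$ equal $\max I$ if $m>0$, or $\min I$ if $m<0$, which contradicts (Range). So $|m|\le1$. By (Range), $\psi_i>\min I$ for all $i$, and $\psi_i<\max I$ when $H_i>0$. Hence $F_i\ge0$, with equality when $H_i>0$. This means $H_i=(\nu_i^0-m)_+$, and summing over $i$ gives $m=0$.
\end{proof}

In Algorithm~\ref{algo}, $\eta=c_*/\ell$ for a small enough constant $c_*$. Within a round, the parameter $m$ increases geometrically, and each remaining cell keeps at least the fraction $m/2$ of its target mass.

\begin{algorithm}
\caption{Damped Newton algorithm with removal and insertion}\label{algo}
\begin{algorithmic}[1]
\Require $\nu$ and $\eps$
\State Compute $\psi$ by Lemma~\ref{lem:init}
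\While{$\|H(\psi)-\nu\|_1>\eps$}\Comment{one round}
\State Extend $\psi$ to $Y'=Y$ by Lemma~\ref{lem:insert}, with $\delta=c_*\eta\eps h^2/N^2$
\State $m\gets\min(1/4,\min_iH_i(\psi))$
\While{$m<7/8$}
\State $\tau\gets\eta m$ and $\tilde\nu\gets\nu|_{Y'}/\nu(Y')$
\State $\psi\gets$ Newton step on $Y'$ for $\gamma=\tau(\tilde\nu-H(\psi))/H(\psi)$
\State $m\gets m+\tau(1-m)$
\State Remove from $Y'$ all the points with $H_i(\psi)<m\nu_i/2$
\EndWhile
\EndWhile
\State \Return $\psi$, extended by $\max I$ at the missing points
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Polylogarithmic convergence]\label{th:main}
Under the assumptions of Definition~\ref{def:G}, there is $\kappa>0$, depending only on the data, with the following property. Let $r_0\in(0,1)$, let $\nu$ be a $(\kappa,r_0)$-spread probability measure on $N\ge2$ points of $\cY$, and let $0<\eps<1/2$. Then one can compute $\psi\in I^N$ with
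\[
\|H(\psi)-\nu\|_1\le\eps,\qquad\Big|\int u_\psi\dd\mu-z_0\Big|\le\sigma_0,
\]
in at most $C_*\ell^3$ Newton steps, where $\ell=\log(N/\eps h)$. Each step requires at most two Laguerre diagrams, and $C_*\ell$ linear systems with the same matrix. The insertions require $C_*N\ell^3$ evaluations in total. The constant $C_*$ depends only on the data and on $r_0$.
\end{theorem}

\begin{proof}
Delete the points with $\nu_i<\eps/(8N)$, renormalize $\nu$, and halve $\eps$. We may thus assume that $\nu$ is $(2\kappa,r_0)$-spread and that $\nu_i\ge\eps/(8N)$. We run Algorithm~\ref{algo}. By (Range), the points that receive the value $\max I$ at the end have empty cells. Put
\[
\sigma=\min\big(1/4,\ \sigma_0/8,\ \kappa_1r_0^{d-1}/8\big).
\]
Consider a round that starts with masses $H^{\mathrm{in}}$ and error $\Delta=\|H^{\mathrm{in}}-\nu\|_1>\eps$. Let $m_n,\tau_n$ be the successive values of $m,\tau$, and let $H^n$ be the masses after $n$ steps. By Lemma~\ref{lem:insert}, $\log(1/m_0)\le C_*\ell$. Since $m_{n+1}\ge(1+\eta/8)m_n$, the round has at most $C_*\ell/\eta$ steps. Put
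\[
\pi_n=\prod_{k<n}(1-\tau_k)=\frac{1-m_n}{1-m_0}.
\]
We prove by induction, over the rounds and over $n$, that
\begin{equation}\label{eq:induction}
\nu(Y\setminus Y')\le\sigma\Delta,\qquad\|H^n-\pi_nH^{\mathrm{in}}-(1-\pi_n)\nu\|_1\le\sigma\Delta,
\end{equation}
and that $\int u\dd\mu$ has moved by at most $\sigma\Delta$ since the beginning of the round.

These bounds have two consequences. At the end of a round $\pi_n\le1/6$, so the error is at most $\Delta/2$. The errors $\Delta$ of all rounds thus sum to at most $4$. Next, $H^n$ stays within $4\sigma$ of a convex combination of $\nu$ and of the masses given by Lemma~\ref{lem:init}, and the mean of $u$ stays within $4\sigma$ of its initial value. Hence all the iterates are admissible, and they are regular on $Y'$ because $H_i^n\ge m_n\nu_i/2$.

Assume that the bounds hold before each of the steps $k\le n$. At step $k$ we have $\nu\le\tilde\nu\le2\nu$ on $Y'$ and $\|\tilde\nu-H^k\|_1\le2\Delta$. Therefore
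\[
\|\gamma\|_\infty\le4\eta,\qquad\sum_i\gamma_i^2H_i^k\le4\eta\tau_k\|\tilde\nu-H^k\|_1\le8\eta^2m_k\Delta .
\]
By Corollary~\ref{cor:step}, the masses after the Newton step and before the removal are
\[
(1-\tau_k)H^k+\tau_k\tilde\nu+R^k,\qquad\|R^k\|_1\le C_*\eta^2m_k\Delta .
\]
The mean of $u$ moves by at most the same bound. Removing points only enlarges the other cells. So a point that is present at step $k$ has, after that step, mass at least $m_{k+1}\nu_i-\sum_{k'\le k}|R_i^{k'}|$. If it is then removed, it satisfies $\nu_i\le2\sum_{k'\le k}|R_i^{k'}|/m_{k'}$. Summing over the removed points,
\[
\nu(Y\setminus Y')\le2\sum_{k\le n}\frac{\|R^k\|_1}{m_k}\le C_*\eta\ell\Delta .
\]
The removed cells have total mass at most $\nu(Y\setminus Y')$. Hence the removals change $H$ and the mean of $u$ by at most $C\nu(Y\setminus Y')$ in total. Also $\|\tilde\nu-\nu\|_1=2\nu(Y\setminus Y')$, and the insertion contributes at most $\eta\eps\le\eta\Delta$. Adding these contributions to those of the $R^k$, all three quantities in the induction are at most $C_*\eta\ell\Delta$. This is at most $\sigma\Delta$ by the choice of $\eta$, and the induction is complete.

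There are $O(\log(1/\eps))$ rounds, each of at most $C_*\ell^2$ steps. Finally $J\le C_*\ell$, because $H_i^n\ge m_0\nu_i/2$.
\end{proof}

\begin{remark}[Discretized densities]
Let $\nu_\infty$ have a density in $L^d$, for instance a bounded one. By H\"older's inequality, $\nu_\infty(\B(y,r_0))=o(r_0^{d-1})$ uniformly in $y$. Hence there is $r_0$ such that all the measures on $\cY$ that are weakly close enough to $\nu_\infty$ are $(\kappa,r_0)$-spread. For any sequence of discretizations of $\nu_\infty$ with $h\ge N^{-C}$, the number of Newton steps is thus $O(\log^3(N/\eps))$.
\end{remark}

\section{Application to the Near Field Parallel Reflector problem}\label{sec:app}
A vertical beam of intensity $\mu$ leaves a convex body $X$ of the horizontal plane $\R^2$. We look for a mirror, the graph of a function $u$, that sends the amount of light $\nu_i$ to the point $y_i$ of the same plane. As in \cite{AG,GMT}, the mirror is the upper envelope of paraboloids with foci $y_i$. We take $\cY=X$ and prescribe a mean height $z_0>\diam X$.

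\subsection{Generated Jacobian equation.}
We parametrize a paraboloid by its optical path length $|v|$, with $v<0$:
\[
G(x,y,v)=\frac{v^2-|x-y|^2}{2|v|},\qquad\Gamma=\{v<-|x-y|\}.
\]
The parameter used in \cite{GMT} is $1/|v|$.

\begin{proposition}\label{prop:reflector}
For a suitable interval $I$, the assumptions of Definition~\ref{def:G} hold.
\end{proposition}

\begin{proof}
We compute $q=\nabla_xG=(y-x)/|v|$, $a=(1+|q|^2)/2$ and $G=|v|(1-|q|^2)/2$. For every $z>0$, $-Z(x,y,z)=z+\sqrt{z^2+|x-y|^2}$. Hence (Mono) and (Twist) hold, with $\mathcal U=\{z>0,\ |q|<1\}$. Moreover
\[
\mathcal A=-\frac{1}{|v|}\mathrm{Id}=\frac{|q|^2-1}{2z}\mathrm{Id}
\]
is strictly convex in $q$, which gives (MTW).

Let $R=\diam X$ and $I=[-R_+,-R_-]$, with $R<R_-<2z_0-R$ and $R_+$ large. The first part of (Range) is then clear. Assume that the mean of $u=u_\psi$ is within $\sigma_0$ of $z_0$. We have
\[
-u^*(y)=\min_{x\in X}\Big(u(x)+\sqrt{u(x)^2+|x-y|^2}\Big)\le2(z_0+\sigma_0)+R .
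\]
Let $i$ be a maximizing index at a point where $u\ge z_0-\sigma_0$. Then $-u^*(y_i)=|\psi_i|\ge2(z_0-\sigma_0)$. As $u^*$ is $1$-Lipschitz, $-u^*\ge2(z_0-\sigma_0)-R$ on $X$. This proves (Range) for small $\sigma_0$.

The chart is $p=-2q/(1+|q|^2)$. It takes values in a fixed compact subset of the unit disc, and its inverse is $x=y+|v|p/(1+\sqrt{1-|p|^2})$. Since $y\in X$, every supporting half-plane of $X$ has the form $(x-y)\cdot n_0\le b_0$ with $|n_0|=1$ and $0\le b_0\le R$. In the chart it becomes
\[
F(p,v):=p\cdot n_0-\frac{b_0}{|v|}\Big(1+\sqrt{1-|p|^2}\Big)\le0 .
\]
The function $F$ is convex in $p$, so $X_{y,v}$ is convex. Let $(p,v)$ represent a contact point of the half-plane with $X$, and let $(p+\xi,v+\tau)$ represent any point of $X$. By Taylor's formula,
\[
0\ge\nabla_pF\cdot\xi+\partial_vF\,\tau+b_0\big(c|\xi|^2-C|\xi||\tau|-C\tau^2\big)\ge\nabla_pF\cdot\xi+\partial_vF\,\tau-C\tau^2 .
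\]
At the contact point, $|\nabla_pF|\ge c$ and $\partial_vF=-\nabla_pF\cdot\partial_vP$. This is the inequality in (Conv).
\end{proof}

\subsection{Size of the Laguerre diagram.}
The difference $G_j-G_i$ is a quadratic function whose Hessian is a multiple of the identity. The interfaces are therefore arcs of circles or segments, and the cells form a M\"obius diagram, as observed in \cite{GMT}. A general M\"obius diagram can have quadratic size. Here each cell is convex in its chart, hence is a topological disc when it has nonempty interior. If $X$ is a fixed polygon, Euler's formula shows that the diagram in $X$ of any $n$ of the paraboloids, in general position, has $O(n)$ vertices and edges.

\subsection{Implementation.}
We count operations on a randomized real RAM with square roots and inverse trigonometric functions. We use two published algorithms.
\begin{itemize}
\item The upper envelope of $n$ algebraic surface patches of bounded degree in $\R^3$ can be built incrementally \cite{BD}. The expected cost of the $n$-th insertion is $O(\log n\sum_{j\le n}f(j)/j^2)$, where $f(j)$ is the expected size of the envelope of $j$ randomly chosen patches.
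\item A column diagonally dominant linear system with $n$ nonzero entries can be solved with high probability in time $n$ times a polylogarithm of $n$, of the condition numbers of the matrix and of its diagonal, and of the inverse accuracy \cite{C16,C18}.
\end{itemize}

\begin{theorem}[Nearly linear time]\label{th:reflector}
Let $X\subset\R^2$ be a convex polygon, let $\rho$ be a polynomial probability density which is positive on $X$, and let $z_0>\diam X$. There is $\kappa>0$ such that, for every $r_0\in(0,1)$, the following holds. Given a $(\kappa,r_0)$-spread probability measure $\nu$ on $N\ge2$ points of $X$ and $0<\eps<1/2$, a reflector with $\|H(\psi)-\nu\|_1\le\eps$ can be computed in expected time $C_*N\log^{O(1)}(N/\eps h)$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{th:main} and Proposition~\ref{prop:reflector}, and bound the cost of each operation.

The analysis tolerates errors of size $e^{-C_*\ell}$ in the potentials and in the solutions of \eqref{eq:step}. Indeed, Proposition~\ref{prop:quadratic} applies to any small vector $s$, the entries of $L$ are at most $C/h$, the masses are at least $e^{-C_*\ell}$, and \eqref{eq:lip} holds. With a large enough constant, such errors add at most $\eta^2m_k\eps$ to $\|R^k\|_1$ and to the variation of the mean of $u$. In particular, a random perturbation of this size puts the paraboloids in general position almost surely.

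Since $f(j)=O(j)$, a diagram is computed in expected time $O(N\log^2N)$. After a standard planar point location preprocessing, an evaluation of $u$ costs $O(\log N)$. The norm $|q_j-q_i|$ is constant along $F_{ij}$. By Green's formula, the entries of $H$, $\alpha$, $D$ and $L$ are thus sums of $O(N)$ integrals, in total, of polynomials of bounded degree along arcs and segments. These have closed forms.

It remains to solve \eqref{eq:step}. Delete the first row and the first column of $L$. The resulting matrix is column diagonally dominant, with $O(N)$ nonzero entries. By Proposition~\ref{prop:linear} it is invertible, and its condition number and that of its diagonal are at most $e^{C_*\ell}$. Two systems with this matrix give the solution of $Ls=f$ with $s_1=0$ and the kernel vector with $w_1=1$. Subtracting a multiple of $w$ from $s$ enforces $\alpha\cdot s=0$. Each system costs $C_*N\ell^{O(1)}$, and a failure of the solver is detected from the residual, in which case we run it again.
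\end{proof}

\end{document}
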